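\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{mainresult}{Main Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Swap}{\mathrm{SwapReg}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\PLS}{\mathsf{PLS}}
\newcommand{\CLS}{\mathsf{CLS}}
\newcommand{\aL}{\mathsf L}
\newcommand{\aM}{\mathsf M}
\newcommand{\aR}{\mathsf R}
\newcommand{\Or}{\mathcal O}
\newcommand{\Ot}{\widetilde{\mathcal O}}

\title{Information-Value-Free Equilibria:\\ Hardness with Three Actions and a Barrier to CLS-Completeness}
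\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A (coarse) correlated equilibrium is \emph{information-value-free} (an IVF(C)CE) if every player has a fixed action that does as well as obeying the recommendations. Anagnostides and Zheng showed that approximate IVFCEs are PPAD-hard to compute, and need exponentially many payoff queries, when the number of actions is a large constant. They also conjectured that computing an IVFCCE to exponential precision is CLS-complete.

We first determine the number of actions at which IVFCEs become hard. With three actions per player, computing a $1/3000$-approximate IVFCE of a polymatrix game is PPAD-complete, and a constant approximation in general $n$-player games takes $2^{\Omega(n)}$ bits of communication. With two actions, constant approximation is easy in both models.

We then refute the black-box form of the conjecture. In any game with $d$ actions in total, $O(d\log(1/\epsilon))$ expected-utility queries suffice to find an $\epsilon$-IVFCCE, and polynomially many suffice to find an exact one. It follows that no algebrizing reduction can prove the problem CLS-hard. The algorithm is a center-of-gravity method for a nonconvex target. It does not run in polynomial time, and the unrelativized conjecture remains open.
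\end{abstract}

\section{Introduction}

Pricing algorithms can learn to sustain high prices without any agreement among the firms that use them~\cite{Calvano}. One regulatory proposal asks each algorithm to have low swap regret~\cite{HLZ}, which drives play toward correlated equilibrium. Another is to forbid algorithms from profiting from information about their competitors. Hartline, Wang, and Zhang~\cite{HWZ} formalized the second requirement as \emph{information-value-freeness}. Anagnostides and Zheng~\cite{AZ} then studied the cost of meeting both requirements in games with many players.

\paragraph{Model.}
A game has players $i\in[n]$, finite action sets $\mathcal A_i$, and utilities $u_i$ with values in $[0,1]$. Let $d=\sum_i|\mathcal A_i|$. The \emph{regret vector} $r(\mu)\in[-1,1]^d$ of a distribution $\mu$ over action profiles has entries
\[
r_{i,b}(\mu)=\E_{a\sim\mu}[u_i(b,a_{-i})-u_i(a)],\qquad i\in[n],\ b\in\mathcal A_i.
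\]
The external regret and swap regret of player $i$ are
\[
\Reg_i(\mu)=\max_{b}r_{i,b}(\mu),\qquad
\Swap_i(\mu)=\max_{\phi:\mathcal A_i\to\mathcal A_i}\E_{a\sim\mu}[u_i(\phi(a_i),a_{-i})-u_i(a)].
\]

\begin{definition}[\cite{HWZ,AZ}]
A distribution $\mu$ is an \emph{$\epsilon$-IVFCE} if $\Swap_i(\mu)\le\epsilon$ and $\Reg_i(\mu)\ge-\epsilon$ for all $i$. It is an \emph{$\epsilon$-IVFCCE} if $|\Reg_i(\mu)|\le\epsilon$ for all $i$. Either is \emph{exact} when $\epsilon=0$.
\end{definition}

Anagnostides and Zheng prove that, for some constants $\epsilon$ and $m$, an $\epsilon$-IVFCE of a game with $m$ actions per player is $\PPAD$-hard to find and requires $2^{\Omega(n)}$ payoff queries. Their players report finely discretized forecasts, so $m$ is large. The $\PPAD$-hardness proof takes $m=2(\lceil16/\gamma\rceil+1)^3$ and $\epsilon=\gamma^3/1024$, where $\gamma$ is an inapproximability constant for polymatrix Nash equilibrium. For $\gamma\approx1/12$, this means $m>10^7$ and $\epsilon<10^{-6}$.

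For IVFCCEs they give a fully polynomial-time approximation scheme (FPTAS), which runs $O(d/\epsilon^2)$ rounds of regret matching. At exponential precision they prove membership in $\CLS=\PPAD\cap\PLS$ and hardness for the $P$-matrix linear complementarity problem ($P$-LCP), and they conjecture $\CLS$-completeness. This leaves two questions.

\begin{quote}\centering
\emph{How many actions does it take to make IVFCEs hard?\\
Can IVFCCEs encode all of continuous local search?}
\end{quote}

\subsection{Our results}

We answer the first question exactly, and the second in the negative for black-box reductions. Table~\ref{tab} compares the results with earlier work.

\subsubsection{Information-value-free correlated equilibrium}

\begin{mainresult}\label{main:ppad}
Computing a $\frac1{3000}$-IVFCE is $\PPAD$-complete in bipartite polymatrix games of maximum degree three with three actions per player.
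\end{mainresult}

Reading the two sides of the graph as type spaces, as in~\cite{AZ}, gives the same hardness for the agent normal form of two-player Bayesian games with three actions per type. The unconditional lower bound also holds with three actions, and it extends from queries to communication.

\begin{mainresult}\label{main:cc}
There is a constant $\epsilon>0$ such that every randomized protocol that finds an $\epsilon$-IVFCE of an $n$-player three-action game with probability at least $2/3$ communicates $2^{\Omega(n)}$ bits. The same bound holds for the number of payoff queries.
\end{mainresult}

Three is optimal in both results. A player with actions $\{0,1\}$ has $\Swap_i=[r_{i,0}]_++[r_{i,1}]_+$. So in a two-action game every $\epsilon$-IVFCCE is a $2\epsilon$-IVFCE, and both the FPTAS of~\cite{AZ} and Main Result~\ref{main:query} below apply.

\subsubsection{Information-value-free coarse correlated equilibrium}

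An \emph{expectation query} specifies a mixed profile $x$ and returns $u_i(b,x_{-i})$ for all $i$ and $b$. This is the feedback in one round of regret matching. We reduce the number of such queries from polynomial to logarithmic in $1/\epsilon$.

\begin{mainresult}\label{main:query}
Consider an arbitrary game with $d$ actions in total.
\begin{enumerate}
\item For $\epsilon\in(0,1/2]$, a deterministic algorithm finds an $\epsilon$-IVFCCE with $O(d\log(1/\epsilon))$ expectation queries. If each player knows only its own utility, then $O(d^2\log^2(1/\epsilon))$ broadcast bits suffice.
\item If all utilities are multiples of $1/B$, for a given integer $B$, a deterministic algorithm finds an exact IVFCCE with $O(d^3\log(2dB))$ expectation queries. Its space and communication are $\poly(d,\log B)$.
\end{enumerate}
\end{mainresult}

In contrast, $\CLS$ is exponentially hard in the black-box model~\cite{HY}. To turn this contrast into a statement about reductions, we use algebrization~\cite{AW}. An oracle $\Or$ is a family of Boolean functions, and $\Ot$ evaluates their multilinear extensions at rational points. Such evaluations are needed to compute exact expected utilities when payoffs depend on $\Or$. A proof of $\CLS$-hardness \emph{algebrizes} if, for every $\Or$, it applies to all of $\PPAD^\Or\cap\PLS^\Or$ once the reduction and the game may call $\Ot$.

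\begin{mainresult}\label{main:oracle}
There is an oracle $\Or$ with the following properties.
\begin{enumerate}
\item In every class of games whose expected utilities are computable in polynomial time with access to $\Ot$, an exact IVFCCE is computable in polynomial time with access to $\Ot$.
\item Some problem in $\PPAD^\Or\cap\PLS^\Or$ has no deterministic polynomial-time algorithm with access to $\Ot$.
\end{enumerate}
Hence no algebrizing reduction, even a Turing reduction, shows that computing an IVFCCE is $\CLS$-hard.
\end{mainresult}

Main Result~\ref{main:oracle} does not exclude a non-algebrizing reduction. An unconditional disproof of the conjecture would imply $\mathsf P\ne\mathsf{NP}$, and a polynomial-time version of Main Result~\ref{main:query} would solve $P$-LCP in polynomial time. We claim neither. We have also not optimized the constant $1/3000$.

\begin{table}[t]\centering\small
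\caption{Previous and new bounds.}\label{tab}
\begin{tabular}{lll}\toprule
& Anagnostides and Zheng~\cite{AZ} & This paper\\\midrule
IVFCE, $\PPAD$-hardness & large constant $m$ & $m=3$ (optimal)\\
IVFCE, $2^{\Omega(n)}$ lower bound & queries, large constant $m$ & communication, $m=3$ (optimal)\\
$\epsilon$-IVFCCE, expectation queries & $O(d/\epsilon^2)$ & $O(d\log(1/\epsilon))$\\
IVFCCE, $\CLS$-hardness & conjectured & false relative to an algebraic oracle\\\bottomrule
\end{tabular}
\end{table}

\subsection{Technical overview}

\paragraph{Hardness with three actions.}
Consider a player whose best action is $\aL$, $\aM$, or $\aR$ according to whether the mean of a signal is low, intermediate, or high. In an exact IVFCE, the best fixed action remains a best response after every recommendation. No belief makes both $\aL$ and $\aR$ optimal. So if the prior mean is high, then $\aL$ is never recommended, however the mediator correlates the players. If the prior mean is low, obedience makes the probability of $\aL$ bounded away from zero. A second player of the same kind amplifies this gap. The pair compares the \emph{prior} mean with a threshold and outputs an almost deterministic bit. Both lower bounds are built from such comparators.

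\paragraph{Cutting planes for a nonconvex target.}
The ellipsoid against hope algorithm~\cite{PR} turns a nonnegative dual vector into a mixed profile whose regret vector is orthogonal to it. The same conversion works when each player's block of the dual vector has a single sign. However, the lower bounds on regret produce dual vectors whose blocks have mixed signs, so the center of the dual region need not correspond to any query.

We therefore tilt the uniform measure on the dual region by $e^{-\langle y,q\rangle}$. Here $q$ ranges over the nonconvex set of regret vectors that an IVFCCE may have, and we choose it to \emph{minimize} the total mass. The first-order conditions force every block of the tilted centroid to have a single sign. One query then cuts off the centroid, and the minimum mass falls by a constant factor.

\subsection{Additional related literature}

The closest work is~\cite{AZ}. As there, we decode fixed points from marginals by showing that play is concentrated, but comparators take the place of quadratic scores. Our starting points for hardness are Pure-Circuit~\cite{DFHM} and a communication lower bound for fixed points~\cite{GKP}, which builds on~\cite{BR17}. A later paper~\cite{ADFGSZ} shows that \emph{constant-expectation} correlated equilibria are $\PPAD$-hard with two actions. That refinement is incomparable with information-value-freeness.

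Our algorithm combines the center-of-gravity method~\cite{Levin,Newman} with the orthogonality used in~\cite{PR}. The identity is also the one behind regret matching, and choosing a query from a normal direction of the target set follows Blackwell~\cite{Blackwell}. The purification step is due to Jiang and Leyton-Brown~\cite{JLB} and also appears in~\cite{AZ}. Chen, Li, and Yannakakis~\cite{CLY} gave a query-efficient algorithm for another problem in $\CLS$, finding a fixed point of an $\ell_\infty$-contraction.

\section{Additional preliminaries}

\paragraph{Representations.}
We follow the conventions of~\cite{AZ}. A distribution is output as a mixture of product distributions. In a succinct game, $d$ and $\log B$ are polynomial in the input length, and expectation queries can be answered exactly in polynomial time. A \emph{polymatrix game} is played on a graph. Each player has a matrix with entries in $[0,1]$ for each incident edge, and its utility is the average of its payoffs on these edges.

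\paragraph{Queries and communication.}
A \emph{payoff query} returns all utilities at a pure profile. In the communication lower bound, the players are divided between Alice and Bob, who know the utility functions of their own players. In the upper bounds, each player is a separate party. The output is determined by the transcript and any public coins.

\section{Information-value-free correlated equilibrium}

We first construct the comparator and then apply it twice.

\subsection{A three-action comparator}

Let $0<s<t\le1$, and let the \emph{signal} $Y\in[0,1]$ be a function of the other players' actions. An \emph{$(s,t)$-threshold player} has actions $\aL,\aM,\aR$, with utilities
\begin{equation}\label{eq:threshold}
u(\aL)=\frac{1+s-Y}2,\qquad u(\aM)=\frac12,\qquad u(\aR)=\frac{1+Y-t}2.
\end{equation}
These lie in $[0,1]$. Let $a$ denote the player's recommended action.

\begin{lemma}[Threshold player]\label{lem:threshold}
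Suppose that under $\mu$ this player has swap regret at most $\epsilon$ and external regret at least $-\epsilon$. Then
\begin{enumerate}
\item $\Prb[a\ne\aL]\le(\E Y+2\epsilon)/s$;
\item if $\E Y>t$, then $\Prb[a=\aL]\le6\epsilon/(t-s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The deviation $\aL\mapsto\aL$, $\aM\mapsto\aL$, $\aR\mapsto\aM$ gains at most $\epsilon$. Therefore
\[
2\epsilon\ge\E[\one_{a=\aM}(s-Y)+\one_{a=\aR}(t-Y)]\ge s\,\Prb[a\ne\aL]-\E Y,
\]
which is the first claim.

If $\E Y>t$, then $\aR$ is the best fixed action, so $\E u(a)\le\E u(\aR)+\epsilon$. The deviation $\aL\mapsto\aM$, $\aM\mapsto\aR$, $\aR\mapsto\aR$ gives
\[
\E[\one_{a=\aL}u(\aM)+\one_{a\ne\aL}u(\aR)]\le\E u(a)+\epsilon\le\E u(\aR)+2\epsilon.
\]
This rearranges to $\E[\one_{a=\aL}(t-Y)]\le4\epsilon$. The deviation that only changes $\aL$ to $\aM$ gives $\E[\one_{a=\aL}(Y-s)]\le2\epsilon$. Adding the two inequalities proves the second claim.
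\end{proof}

A \emph{comparator} with signal $Y$ and parameters $(s,t,s',t')$ has two players. The \emph{first} is an $(s,t)$-threshold player with signal $Y$. The \emph{second} is an $(s',t')$-threshold player whose signal is the indicator that the first plays $\aL$. The \emph{output} $W$ is the indicator that the second plays $\aL$.

\begin{lemma}[Comparator]\label{lem:comparator}
Suppose both players satisfy the hypothesis of Lemma~\ref{lem:threshold}.
\begin{enumerate}
\item If $\E Y+2\epsilon<s(1-t')$, then $\E W\le\dfrac{6\epsilon}{t'-s'}$.
\item If $\E Y>t$, then $1-\E W\le\dfrac1{s'}\Bigl(\dfrac{6\epsilon}{t-s}+2\epsilon\Bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case 1, item 1 of Lemma~\ref{lem:threshold} shows that the first player plays $\aL$ with probability greater than $t'$. Apply item 2 to the second player. In case 2, item 2 bounds that probability by $6\epsilon/(t-s)$. Apply item 1 to the second player.
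\end{proof}

\subsection{Exponential communication and query lower bounds}

We state the fixed-point lower bound in the unnormalized Euclidean norm.

\begin{theorem}[Ganor, Karthik C.\,S., and P\'alv\"olgyi {\cite[Corollary 1.3]{GKP}}]\label{thm:gkp}
There are constants $\alpha,\Lambda>0$ with the following property. Let $N$ be even. Suppose Alice knows the first $N/2$ coordinates, and Bob the last $N/2$ coordinates, of a $\Lambda$-Lipschitz map $f:[0,1]^N\to[0,1]^N$. Finding $x$ with $\|f(x)-x\|_2\le\alpha\sqrt N$ has randomized communication complexity $2^{\Omega(N)}$.
\end{theorem}

\paragraph{The reduction.}
Set $k=\lceil12(\Lambda+1)^2/\alpha^2\rceil$ and $\epsilon=1/(112k^3)$. For $i\in[N]$ and $j\in[k]$, create a comparator with output $W_{ij}$ and parameters
\[
s=\frac{j-1/2}k,\qquad t=\frac jk,\qquad s'=\frac1{8k},\qquad t'=\frac1{4k}.
\]
Define $X\in[0,1]^N$ by $X_i=\frac1k\sum_jW_{ij}$. The signal of comparator $(i,j)$ is $Y_i=\lfloor kf_i(X)\rfloor/k$. It depends only on second players, so the game is well defined. There are $n=2kN$ players, each with three actions. Alice owns the comparators with $i\le N/2$, and Bob owns the others.

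\begin{proof}[Proof of Main Result~\ref{main:cc}]
Let $\mu$ be an $\epsilon$-IVFCE, and put $p_i=\E Y_i$. If $j<kp_i$, then Lemma~\ref{lem:comparator} gives
\[
1-\E W_{ij}\le8k(12k+2)\epsilon\le1/k.
\]
If $j\ge kp_i+1$, then $p_i+2\epsilon<s-\frac1{4k}\le s(1-t')$, so $\E W_{ij}\le48k\epsilon\le1/k$. At most one index $j$ falls in neither case. Hence
\[
\sum_j\E\bigl|W_{ij}-\one_{j<kp_i}\bigr|\le2.
\]
The number of $j\in[k]$ with $j<kp_i$ is within $1$ of $kp_i$. It follows that
\[
\E(X_i-p_i)^2\le\E|X_i-p_i|\le3/k.
\]

Let $\rho=\sqrt{3N/k}$ and $\bar x=\E X$. By Jensen's inequality, $\E\|X-p\|_2\le\rho$. Thus $\|\bar x-p\|_2\le\rho$ and $\E\|X-\bar x\|_2\le2\rho$. Rounding the signals costs $\|\E f(X)-p\|_2\le\sqrt N/k\le\rho$. Therefore
\[
\|f(\bar x)-\bar x\|_2\le\E\|f(\bar x)-f(X)\|_2+\|\E f(X)-p\|_2+\|p-\bar x\|_2\le(2\Lambda+2)\rho\le\alpha\sqrt N.
\]
The point $\bar x$ is determined by the marginals of $\mu$. Since $k$ is a constant, Theorem~\ref{thm:gkp} gives the bound $2^{\Omega(n)}$. Other values of $n$ are handled by adding dummy players.

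All utilities are multiples of $1/(16k)$. Alice and Bob can therefore simulate a payoff query with $O(n)$ bits, and the query bound follows.
\end{proof}

The answer to an expectation query of polynomial bit length also has polynomial length. So the lower bound holds for these queries too.

\subsection{Computational complexity in polymatrix games}

A \emph{Pure-Circuit} instance consists of nodes and gates. Every node is the output of exactly one gate, and the nodes of each gate are distinct. A solution assigns a value in $\{0,1,\bot\}$ to every node, subject to the following rules.
\begin{itemize}
\item NOT has one input and one output. An input $b\in\{0,1\}$ forces the output $1-b$.
\item OR has two inputs and one output. The output is $1$ if some input is $1$, and it is $0$ if both inputs are $0$.
\item PURIFY has one input and two outputs. At least one output lies in $\{0,1\}$. An input $b\in\{0,1\}$ forces both outputs to equal $b$.
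\end{itemize}

\begin{theorem}[Deligkas, Fearnley, Hollender, and Melissourgos {\cite[Corollary 2.3]{DFHM}}]\label{thm:pure}
Pure-Circuit with these gates is $\PPAD$-complete, even when every node is the input of exactly one gate.
\end{theorem}

\paragraph{The reduction.}
We use two kinds of comparators, both with $(s',t')=(0.25,0.4)$. A \emph{low} comparator has $(s,t)=(0.2,0.35)$, and a \emph{high} comparator has $(s,t)=(0.6,0.75)$. Each node $v$ receives a comparator, with output $W_v$.
\begin{itemize}
\item The output of NOT$(u)$ receives a high comparator with signal $1-W_u$.
\item The output of OR$(u,u')$ receives a low comparator with signal $(W_u+W_{u'})/2$.
\item One output of PURIFY$(u)$ receives a low comparator and the other a high comparator. Both have signal $W_u$.
\end{itemize}
Join each player to the one or two players that determine its signal. Every edge joins a first player to a second player, so the graph is bipartite. A first player reads at most two players and is read by one. A second player reads one player and is read by at most two. The maximum degree is thus three.

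On each edge, give the reading player the payoff~\eqref{eq:threshold} evaluated at the bit it reads (complemented for NOT), and give the other player zero. Since~\eqref{eq:threshold} is affine in $Y$, each polymatrix utility equals the intended threshold utility times a factor in $[1/3,1]$.

\begin{proof}[Proof of Main Result~\ref{main:ppad}]
Membership in $\PPAD$ holds because an $\epsilon$-Nash equilibrium is an $\epsilon$-IVFCE. For hardness, take a $\frac1{3000}$-IVFCE of the game above. After undoing the scaling, Lemma~\ref{lem:comparator} applies with $\epsilon=0.001$. Assign to $v$ the value $0$ if $\E W_v\le0.1$, the value $1$ if $\E W_v\ge0.8$, and $\bot$ otherwise.

The two conclusions of the lemma become $\E W\le0.04$ and $\E W\ge0.832$. The hypothesis of its first item becomes $\E Y<0.118$ for a low comparator and $\E Y<0.358$ for a high one. We obtain these sufficient conditions:
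\[
\begin{array}{l|cc}
&\text{value }0&\text{value }1\\\hline
\text{low}&\E Y\le0.1&\E Y>0.35\\
\text{high}&\E Y\le0.35&\E Y>0.75
\end{array}
\]
At a NOT gate, input $0$ gives $\E Y\ge0.9$, and input $1$ gives $\E Y\le0.2$. At an OR gate, two inputs $0$ give $\E Y\le0.1$, and an input $1$ gives $\E Y\ge0.4$. Both kinds of gate are therefore satisfied.

At a PURIFY gate, both comparators copy an input in $\{0,1\}$. For any input $u$, either $\E W_u>0.35$ and the low output is $1$, or $\E W_u\le0.35$ and the high output is $0$. So the assignment is a solution, and Theorem~\ref{thm:pure} completes the proof.
\end{proof}

\section{Information-value-free coarse correlated equilibrium}

We now allow any number of actions. A distribution $\mu$ is an exact IVFCCE precisely when $r(\mu)$ lies in the closed, generally nonconvex cone
\[
\mathcal S=\Bigl\{q\in\R^d:\ \max_{b\in\mathcal A_i}q_{i,b}=0\text{ for every }i\Bigr\}.
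\]
If $r(\mu)$ is within $\ell_\infty$-distance $\epsilon$ of $\mathcal S$, then $\mu$ is an $\epsilon$-IVFCCE.

Call $c\in\R^d$ \emph{coherent} if each block $c_i=(c_{i,b})_{b\in\mathcal A_i}$ is entrywise nonnegative or entrywise nonpositive. Such a vector defines a mixed profile $x(c)$ by $x_{i,b}=|c_{i,b}|/\|c_i\|_1$, with $x_i$ uniform when $c_i=0$. Every mixed profile satisfies $\sum_bx_{i,b}r_{i,b}(x)=0$ for each $i$. Since $c_i$ is a multiple of $x_i(c)$,
\begin{equation}\label{eq:orth}
\langle c,r(x(c))\rangle=0\qquad\text{for every coherent }c.
\end{equation}

\subsection{A center-of-gravity method}

We use the log-concave form of Gr\"unbaum's inequality.

\begin{theorem}[Gr\"unbaum~\cite{Grunbaum}; Lov\'asz and Vempala~\cite{LV}]\label{thm:grunbaum}
Under a log-concave probability density on $\R^d$, every closed halfspace containing the mean has probability at least $1/e$.
\end{theorem}

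Fix $\eta\in(0,1]$, and let $R=(r^1,\dots,r^\ell)$ be a list of vectors in $[-1,1]^d$. Call $R$ \emph{finished} if some convex combination of its members is within $\ell_\infty$-distance $\eta$ of $\mathcal S$. The empty list is unfinished. Define
\begin{gather*}
K(R)=\{y\in\R^d:\ \|y\|_1\le2,\ \langle y,r^j\rangle\ge\eta/2\text{ for all }j\le\ell\},\\
Z_R(q)=\int_{K(R)}e^{-\langle y,q\rangle}\,dy,\qquad
\Psi(R)=\inf_{q\in\mathcal S}Z_R(q).
\end{gather*}
The potential $\Psi$ cannot become too small while the list is unfinished.

\begin{lemma}[Potential lower bound]\label{lem:lower}
If $R$ is unfinished, then $\Psi(R)\ge(\eta/2)^d/d!$, and the infimum is attained.
\end{lemma}

\begin{proof}
Fix $q\in\mathcal S$. We first find $y$ such that
\[
\|y\|_1\le1,\qquad\langle y,q\rangle\le0,\qquad\langle y,r^j\rangle\ge\eta\quad\text{for all }j.
\]
If $R$ is empty, take $y=0$. Otherwise, the ray $\{\tau q:\tau\ge0\}$ lies in $\mathcal S$, so its sum with $[-\eta,\eta]^d$ is disjoint from the convex hull of $R$. Separating these convex sets gives $y$ with $\|y\|_1=1$ and $\langle y,r^j\rangle\ge\tau\langle y,q\rangle+\eta$ for all $j$ and all $\tau\ge0$. Taking $\tau=0$ and $\tau\to\infty$ gives the required properties.

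Let $V=\{v\ge0:\|v\|_1\le\eta/2\}$, a simplex of volume $(\eta/2)^d/d!$. Then $y+V\subseteq K(R)$. Since $q\le0$ and $\langle y,q\rangle\le0$,
\[
Z_R(q)\ge\int_V\exp\Bigl(\sum_{i,b}v_{i,b}|q_{i,b}|\Bigr)\,dv.
\]
The right side is at least the volume of $V$, and it tends to infinity as $\|q\|\to\infty$. As $Z_R$ is continuous and $\mathcal S$ is closed, a minimizer exists.
\end{proof}

The next lemma is the main step. It shows that one coherent vector always suffices to reduce the potential.

\begin{lemma}[Coherent cut]\label{lem:cut}
If $R$ is unfinished, there is a coherent $c\in\frac\eta{8d}\Z^d$ with $\|c\|_1\le2$ and the following property. For every $r\in[-1,1]^d$ with $\langle c,r\rangle\le\eta/4$, the list $R'$ obtained by appending $r$ satisfies
\[
\Psi(R')\le(1-1/e)\,\Psi(R).
\]
\end{lemma}

\begin{proof}
Let $q$ minimize $Z_R$ over $\mathcal S$. Let $\nu$ be the probability measure on $K(R)$ with density $e^{-\langle y,q\rangle}/Z_R(q)$. This density is log-concave. Its mean $c^*$ satisfies $\|c^*\|_1\le2$ and
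\[
\nabla Z_R(q)=-Z_R(q)\,c^*.
\]

We claim that $c^*$ is coherent. Fix a player $i$. A coordinate $q_{i,b}<0$ can be moved slightly in either direction within $\mathcal S$, so $c^*_{i,b}=0$. If $q_i$ has exactly one zero coordinate, then $c_i^*$ has at most one nonzero entry. If $q_i$ has two or more zero coordinates, then any one of them can be decreased within $\mathcal S$. Minimality gives $c^*_{i,b}\ge0$ for each of them, so $c_i^*\ge0$. This proves the claim.

Obtain $c$ by rounding each entry of $c^*$ toward zero to a multiple of $\eta/(8d)$. Then $c$ is coherent, $\|c\|_1\le2$, and $\|c-c^*\|_1\le\eta/8$. For $r$ as in the statement, the set
\[
H=\{y:\langle y,r\rangle\le3\eta/8\}
\]
contains $c^*$. It is a halfspace or all of $\R^d$, so $\nu(H)\ge1/e$ by Theorem~\ref{thm:grunbaum}. Since $K(R')\subseteq K(R)\setminus H$,
\[
\Psi(R')\le Z_{R'}(q)\le(1-1/e)Z_R(q)=(1-1/e)\Psi(R).\qedhere
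\]
\end{proof}

Consider the following \emph{cutting game}, which starts from the empty list. In each round, a chooser names a coherent $c\in\frac\eta{8d}\Z^d$ with $\|c\|_1\le2$. A responder then appends some $r\in[-1,1]^d$ with $\langle c,r\rangle\le\eta/4$.

\begin{proposition}\label{prop:game}
The chooser can force a finished list within $T=\lceil3d\ln(8/\eta)\rceil$ rounds.
\end{proposition}

\begin{proof}
The chooser follows Lemma~\ref{lem:cut}. Taking $q=0$ bounds the initial potential by $4^d/d!$. If the list were unfinished after $T$ rounds, Lemma~\ref{lem:lower} would give
\[
(\eta/8)^d\le(1-1/e)^T\le e^{-T/e}.
\]
This says $T\le e\,d\ln(8/\eta)$, a contradiction.
\end{proof}

\subsection{Query complexity at exponential precision}

\begin{proof}[Proof of Main Result~\ref{main:query}]
\emph{Approximate equilibria.} Decreasing $\epsilon$ by a factor of at most two, assume it is a power of two. Play the cutting game with $\eta=\epsilon/2$. When the chooser names $c$, query $x(c)$. Respond with $r(x(c))$, rounded entrywise toward zero to multiples of $\eta/8$. The response is legal by~\eqref{eq:orth} and $\|c\|_1\le2$. Both sides now have finitely many moves, so a winning strategy can be found by exhaustive search.

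After at most $T=O(d\log(1/\epsilon))$ queries, a convex combination of the responses is within $\eta$ of $\mathcal S$. Let $\mu$ be the same combination of the queried product distributions. By linearity, $r(\mu)$ is within $\eta+\eta/8\le\epsilon$ of $\mathcal S$.

For the communication bound, note that each $c$ is determined by the earlier responses. Player $i$ can compute its own block of the response and broadcast it with $O(|\mathcal A_i|\log(1/\epsilon))$ bits.

\emph{Exact equilibria.} Put $\Delta=(2d+1)!\,B^{2d+1}$ and $\eta=1/(2B\Delta)$, so that $T=O(d^2\log(2dB))$. We now respond with regret vectors of pure profiles. The function $x\mapsto\langle c,r(x)\rangle$ is affine in each player's strategy and vanishes at $x(c)$. Replace the strategies, one at a time, by pure actions that do not increase its value. With at most $d$ queries we obtain a pure profile $a$ and the vector $r(a)\in B^{-1}\Z^d$, with $\langle c,r(a)\rangle\le0$.

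The list is finished after at most $dT$ queries in total. Lemma~\ref{lem:round} in the appendix then gives a convex combination of the responses that lies in $\mathcal S$. The corresponding distribution over pure profiles is an exact IVFCCE.

To bound the space, restrict the responder to $B^{-1}\Z^d$. The cutting game then has polynomially many rounds and moves of polynomial length. To test whether a list is finished, enumerate the choices of one zero coordinate per player and solve a linear program for each. Depth-first search of the game tree therefore computes winning moves in space $\poly(d,\log B)$. The final weights are found in the same space. All queries and answers have polynomial length, which also bounds the communication.
\end{proof}

The first part uses only estimates of $r(x(c))$ that are accurate to $\eta/8$. Sampling supplies these with high probability, so $\poly(d,1/\epsilon)$ randomized payoff queries also suffice for an $\epsilon$-IVFCCE.

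\subsection{A barrier to CLS-hardness}

We use a version of End-of-Potential-Line~\cite{HY,FGMS}. An instance consists of tables $\mathrm{Succ}$, $\mathrm{Pred}$, and $\mathrm{Pot}$ from $\{0,1\}^k$ to $\{0,1\}^k$, where potentials are read as integers. There is an arc $u\to v$ when $\mathrm{Succ}(u)=v$, $\mathrm{Pred}(v)=u$, and $\mathrm{Pot}(v)>\mathrm{Pot}(u)$. The vertex $0^k$ is a solution unless it has an outgoing arc and no incoming arc. Any other vertex is a solution if it meets exactly one arc. The problem lies in $\PPAD\cap\PLS$, by reductions that only evaluate the tables.

A standard adversary shows that its deterministic query complexity is at least $2^k-2$. The adversary reveals all three entries of each queried vertex. It maintains a path from $0^k$, with potentials $0,1,2,\dots$, whose last vertex is unqueried. When that vertex is queried, the path is extended to another unqueried vertex. Every other newly queried vertex is made isolated. While two unqueried vertices remain off the path, either one can still be made the unique solution.

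The following theorem transfers this bound to communication.

\begin{theorem}[Raz and McKenzie~\cite{RM}; G\"o\"os, Pitassi, and Watson~\cite{GPW}]\label{thm:lift}
There is an integer $\kappa$ with the following property. Consider a search problem on $z\in\{0,1\}^N$ with deterministic query complexity $D$. Give Alice pointers $\xi_1,\dots,\xi_N\in[N^\kappa]$, and give Bob arrays $\zeta_1,\dots,\zeta_N\in\{0,1\}^{N^\kappa}$. Solving the problem on the input $z_j=\zeta_j(\xi_j)$ requires $\Omega(D)$ bits of deterministic communication.
\end{theorem}

\begin{proof}[Proof of Main Result~\ref{main:oracle}]
For $k\ge4$, pad the three tables to a string of $N=4^k$ bits. Store Alice's pointers in a Boolean function $\mathcal X_k$ and Bob's arrays in a Boolean function $\mathcal Y_k$. Both take $\Theta(k)$ input bits. The oracle $\Or$ consists of all these functions, together with the restrictions of a $\mathsf{PSPACE}$-complete language to each input length.

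The first property holds for every choice of the $\mathcal X_k$ and $\mathcal Y_k$. Run the exact algorithm of Main Result~\ref{main:query}. Its polynomially many queries are answered in polynomial time using $\Ot$. Its remaining computations take polynomial space and depend only on $B$, the sizes of the action sets, and the answers so far. They can therefore be carried out in polynomial time using the $\mathsf{PSPACE}$-complete part of the oracle.

For the second property, consider the problem that asks, on input $1^k$, for a solution of the instance encoded by $(\mathcal X_k,\mathcal Y_k)$. Each bit of the instance takes $O(k)$ queries to $\Or$, so this problem is in $\PPAD^\Or\cap\PLS^\Or$.

Enumerate the deterministic oracle machines with polynomial clocks. For each machine in turn, choose a large $k$ for which $\mathcal X_k$ and $\mathcal Y_k$ are not yet fixed. On input $1^k$, the machine has time to access only finitely many functions. Set those that are not yet fixed, other than $\mathcal X_k$ and $\mathcal Y_k$, to zero.

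Alice and Bob can simulate this run with $\poly(k)$ bits. Alice answers the queries to the extension of $\mathcal X_k$, and Bob answers those to the extension of $\mathcal Y_k$. Each answer has length polynomial in that of the query. By Theorem~\ref{thm:lift}, if $k$ is large enough, the machine fails for some choice of $(\mathcal X_k,\mathcal Y_k)$. Fix that choice. Later stages do not affect this run, so every machine fails on the resulting oracle.
\end{proof}

This separation is specific to IVFCCEs, since exact expectation queries of polynomial length do not make equilibrium computation easy in general. Three-action IVFCEs require exponentially many of them, by Main Result~\ref{main:cc}. Nash equilibria of $n$-player two-action potential games require $2^{\Omega(\sqrt n)}$ bits of communication~\cite{BR20}.

\begin{thebibliography}{99}\small
\bibitem{AW} S. Aaronson and A. Wigderson. Algebrization: a new barrier in complexity theory. \emph{ACM Trans. Comput. Theory}, 2009.
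\bibitem{ADFGSZ} I. Anagnostides, C. Daskalakis, G. Farina, N. Golowich, T. Sandholm, and B. H. Zhang. Normal-form correlation in Markov games. arXiv:2610.03621, 2026.
\bibitem{AZ} I. Anagnostides and W. Zheng. Algorithmic collusion and the complexity of information-value-free equilibria. arXiv:2609.22757, 2026.
\bibitem{BR17} Y. Babichenko and A. Rubinstein. Communication complexity of approximate Nash equilibria. \emph{STOC}, 2017.
\bibitem{BR20} Y. Babichenko and A. Rubinstein. Communication complexity of Nash equilibrium in potential games. \emph{FOCS}, 2020.
\bibitem{Blackwell} D. Blackwell. An analog of the minimax theorem for vector payoffs. \emph{Pacific J. Math.}, 1956.
\bibitem{Calvano} E. Calvano, G. Calzolari, V. Denicol\`o, and S. Pastorello. Artificial intelligence, algorithmic pricing, and collusion. \emph{Amer. Econ. Rev.}, 2020.
\bibitem{CLY} X. Chen, Y. Li, and M. Yannakakis. Computing a fixed point of contraction maps in polynomial queries. \emph{STOC}, 2024.
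\bibitem{DFHM} A. Deligkas, J. Fearnley, A. Hollender, and T. Melissourgos. Pure-Circuit: tight inapproximability for PPAD. \emph{J. ACM}, 2024. arXiv:2209.15149.
\bibitem{FGMS} J. Fearnley, S. Gordon, R. Mehta, and R. Savani. Unique end of potential line. \emph{J. Comput. Syst. Sci.}, 2020.
\bibitem{GKP} A. Ganor, Karthik C. S., and D. P\'alv\"olgyi. On communication complexity of fixed point computation. \emph{ACM Trans. Econ. Comput.}, 2021. arXiv:1909.10958.
\bibitem{GPW} M. G\"o\"os, T. Pitassi, and T. Watson. Deterministic communication vs.\ partition number. \emph{SIAM J. Comput.}, 2018.
\bibitem{Grunbaum} B. Gr\"unbaum. Partitions of mass-distributions and of convex bodies by hyperplanes. \emph{Pacific J. Math.}, 1960.
\bibitem{HLZ} J. Hartline, S. Long, and C. Zhang. Regulation of algorithmic collusion. \emph{Symposium on Computer Science and Law}, 2024.
\bibitem{HWZ} Hartline, Wang, and Zhang. \emph{EC}, 2026. Cited as described in~\cite{AZ}.
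\bibitem{HY} P. Hub\'a\v cek and E. Yogev. Hardness of continuous local search: query complexity and cryptographic lower bounds. \emph{SIAM J. Comput.}, 2020.
\bibitem{JLB} A. X. Jiang and K. Leyton-Brown. Polynomial-time computation of exact correlated equilibrium in compact games. \emph{Games Econ. Behav.}, 2015.
\bibitem{Levin} A. Yu. Levin. On an algorithm for the minimization of convex functions. \emph{Soviet Math. Dokl.}, 1965.
\bibitem{LV} L. Lov\'asz and S. Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures \& Algorithms}, 2007.
\bibitem{Newman} D. J. Newman. Location of the maximum on unimodal surfaces. \emph{J. ACM}, 1965.
\bibitem{PR} C. H. Papadimitriou and T. Roughgarden. Computing correlated equilibria in multi-player games. \emph{J. ACM}, 2008.
\bibitem{RM} R. Raz and P. McKenzie. Separation of the monotone NC hierarchy. \emph{Combinatorica}, 1999.
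\end{thebibliography}

\appendix
\section{Rounding to an exact equilibrium}

\begin{lemma}[Rounding]\label{lem:round}
Let $\Delta=(2d+1)!\,B^{2d+1}$ and $\eta=1/(2B\Delta)$. If a list $r^1,\dots,r^\ell\in[-1,1]^d\cap B^{-1}\Z^d$ is finished, then some convex combination of its members lies in $\mathcal S$. Rational weights for such a combination can be found in polynomial space.
\end{lemma}

\begin{proof}
Take $q\in\mathcal S$ within distance $\eta$ of the convex hull of the list, and choose actions $b_i$ with $q_{i,b_i}=0$. Consider the linear program that minimizes $\tau$ over $\lambda\ge0$ and $\tau\ge0$ subject to
\[
\sum_j\lambda_j=1,\qquad
\sum_j\lambda_jBr^j_{i,b}\le\tau\ \text{ for all }i,b,\qquad
-\sum_j\lambda_jBr^j_{i,b_i}\le\tau\ \text{ for all }i.
\]
Its value is at most $B\eta<1/\Delta$. With slack variables, it has $d+n+1\le2d+1$ linearly independent equations, whose coefficients are integers of magnitude at most $B$. Every basis determinant therefore has magnitude at most $\Delta$.

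By Cramer's rule, an optimal basic solution has either $\tau=0$ or $\tau\ge1/\Delta$. Hence $\tau=0$, which means that $\sum_j\lambda_jr^j\in\mathcal S$. To find the weights, solve the program for each $(b_1,\dots,b_n)$ in turn, reusing space.
\end{proof}

\end{document}
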